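\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\ME}{\mathbf E}
\newcommand{\MP}{\mathbf P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\md}{\mathrm{d}}
\DeclareMathOperator{\Exp}{Exp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}

\begin{document}

\title[Stationary gaps of competing Brownian particles]{Stationary Gaps of Infinite Systems of Competing Brownian Particles: A Short Proof}
\author{Claude}
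\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarantsev constructed a stationary distribution for the gaps of an infinite system of competing Brownian particles, with possibly asymmetric collisions, and showed that it attracts all stochastically larger initial distributions. We give a short proof, whose only input on reflected processes is the one-dimensional Skorohod lemma. In a finite system in equilibrium all particles have the same mean velocity, and the top particle is only pushed upward. This bounds the collision local times uniformly in the number of particles, and the infinite system is obtained as a monotone limit. Three hypotheses of the original theorem turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

We work on a filtered probability space $(\Omega,\CF,(\CF_t)_{t\ge0},\MP)$ under the usual conditions. Brownian motions are standard $(\CF_t)$-Brownian motions, and initial conditions are $\CF_0$-measurable. Fix $g_1,g_2,\ldots\in\BR$ and $\si_1,\si_2,\ldots>0$. In a system of \emph{competing Brownian particles}, the $k$th particle from the bottom has drift $g_k$ and variance parameter $\si_k^2$:
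\begin{equation}\label{named}
\md X_i(t)=\sum_{k\ge1}1(X_i\text{ has rank }k\text{ at time }t)\,\bigl(g_k\,\md t+\si_k\,\md W_i(t)\bigr),\qquad i\ge1.
\end{equation}
The $W_i$ are independent Brownian motions, and a tie is broken in favor of the smaller name $i$. The distances between neighboring particles form the \emph{gap process} $Z=(Z_k)_{k\ge1}$. Finite systems go back to \cite{BFK}. In the more general model of \cite{KPS}, two colliding particles receive unequal shares $q^+_{k+1}$ and $q^-_k$ of the push that keeps them in order; see Definition~\ref{ranked}.

For infinitely many particles there are three basic questions.

\smallskip
(a) Is there a stationary distribution $\pi$ for $Z$?

(b) What can be said about the weak limit points of $Z(t)$ as $t\to\infty$?

(c) For which initial distributions does $Z(t)$ converge to $\pi$?
\smallskip

Pal and Pitman \cite{PP} answered (a) for the infinite Atlas model. The general answers are the main results of Sarantsev \cite[Theorems 4.4, 4.6, 4.7]{S}. Suppose that infinitely many of the finite subsystems have stationary gap distributions. Then these decrease to a distribution $\pi$, which dominates every limit point of $Z(t)$. Moreover, $\pi$ is stationary and attracts every larger initial distribution, provided that $\inf_k g_k>-\infty$ and
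\begin{equation}\label{extra}
\begin{gathered}
\sup_k\si_k<\infty,\qquad q_k^+\ge\tfrac12\ \text{ for all large }k,\\
\sum_{n\ge1}e^{-\alpha(z_1+\dots+z_n)^2}<\infty\ \text{ for all }\alpha>0,\ \text{ for $\pi$-a.e. }z.
\end{gathered}
\end{equation}
Our Theorem~\ref{main} contains all of this, and does not assume \eqref{extra}.

The proof in \cite{S} first constructs the infinite system from each sufficiently sparse configuration. For this it compares asymmetric collisions with symmetric ones, passes to weak solutions of \eqref{named}, and sums Gaussian tail bounds over the particles. The conditions \eqref{extra} come from this step. A further approximation argument then gives stationarity.

We avoid this construction. The only obstacle to passing from finite systems to the infinite one is that the collision local times may blow up. In equilibrium, their means solve a linear recursion in which the only unknown is the common velocity of the $N$ particles. This velocity is at least $g_N$, and so the means are bounded uniformly in $N$. One exchange of monotone limits then gives existence and stationarity together.

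We use the following notation. Inequalities between vectors are componentwise, and sequence spaces carry the product topology. Weak convergence is denoted by $\Ra$. For functions of time, $f\ll f'$ means that $f'-f$ is nonnegative and nondecreasing, and $|f|_t$ is the vector with components $\max_{s\le t}|f_k(s)|$. We write $\nu\preceq\nu'$ if there are random vectors $z\le z'$ with laws $\nu$ and $\nu'$. This is the usual stochastic order. (In \cite{S} the order is introduced through the masses of the orthants $[y,\infty)$, but is used through monotone couplings, in particular in the proof of Theorem 4.7. The coupling order implies the orthant inequalities; we make no claim about initial laws that satisfy only the latter.)

The following special case is \cite[Theorem 1.1]{S}, together with the corresponding convergence statement.

\begin{thm}\label{atlas}
Let $g_1=\dots=g_M=1$, $g_k=0$ for $k>M$, and $\si_k=1$ for all $k$. Suppose that $x=X(0)$ a.s.\ satisfies
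\begin{equation}\label{sparse}
x_i\to\infty\quad\text{and}\quad\sum_{i\ge1}e^{-\alpha x_i^2}<\infty\ \text{ for all }\alpha>0.
\end{equation}
Then \eqref{named} has a pathwise unique strong solution. Almost surely there is no triple or simultaneous collision, that is, no $t>0$ at which two of the gaps vanish. The distribution
\[
\pi_M=\bigotimes_{k\ge1}\Exp\bigl(2(k\wedge M)\bigr)
\]
is stationary for the gap process. If $x_1\le x_2\le\dots$ and $Z(0)\succeq\pi_M$, then $Z(t)\Ra\pi_M$ as $t\to\infty$.
\end{thm}

Much of what we use has appeared before, although we prove everything needed for Theorem~\ref{main}. The fixed point construction in Lemma~\ref{skorohod} is due to Harrison and Reiman \cite{HR}. Its monotonicity is due to Kella and Whitt \cite{KW}, and was developed for particle systems in \cite{Scomp}. The proof of Lemma~\ref{equilibrium}(ii) follows Kella and Ramasubramanian \cite{KR}. The decreasing approximation of $\pi$, the monotone convergence of local times, and the two-sided comparison that answers (b) and (c) are from \cite{S}. The recursion \eqref{balance} is the traffic equation of queueing theory; Menshikov, Popov and Wade \cite{MPW} use its lattice analogue for semi-infinite exclusion processes. Our contribution is to use this recursion as the a priori bound that constructs the infinite system.

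For other stationary distributions, see \cite{ST}. Larger domains of attraction for the Atlas model are found in \cite{DJO,BB}. Strong existence and uniqueness for infinite ranked systems are studied in \cite{BBR}.

\subsection{Organization of the paper}
Section 2 treats finite systems, and Section 3 gives comparison inequalities and an existence criterion for infinite ones. The main theorem is stated in Section 4. All proofs are in Section 5.

\section{Background: finite systems of competing Brownian particles}

\subsection{Ranked systems}
Fix $q_k^\pm\in(0,1)$ with $q_{k+1}^++q_k^-=1$ for $k\ge1$, and independent Brownian motions $B_1,B_2,\ldots$

\begin{defn}\label{ranked}
Let $2\le N\le\infty$. A \emph{ranked system of $N$ particles} consists of continuous adapted processes $Y_1\le Y_2\le\dots$ ($N$ of them) and continuous adapted nondecreasing processes $L_k$, $1\le k<N$, such that
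\begin{equation}\label{Y}
Y_k(t)=Y_k(0)+g_kt+\si_kB_k(t)+q_k^+L_{k-1}(t)-q_k^-L_k(t).
\end{equation}
Each \emph{local time} $L_k$ starts at $0$ and increases only when the \emph{gap} $Z_k=Y_{k+1}-Y_k$ vanishes. Here $L_0=0$, and $L_N=0$ if $N<\infty$. A law is \emph{stationary} if, for some such system, it is the law of $Z(t)$ for every $t\ge0$.
\end{defn}

Put $\mu_k=g_{k+1}-g_k$ and $\xi_k(t)=Z_k(0)+\mu_kt+\si_{k+1}B_{k+1}(t)-\si_kB_k(t)$. Subtracting consecutive equations \eqref{Y} gives
\begin{equation}\label{Z}
Z_k=\xi_k+L_k-q_k^+L_{k-1}-q_{k+1}^-L_{k+1}.
\end{equation}
Let $N<\infty$. Then \eqref{Z} reads $Z=\xi+RL$, where $R=I-Q$ and the nonzero entries of $Q$ are $Q_{k,k-1}=q_k^+$ and $Q_{k,k+1}=q_{k+1}^-$. The transpose of $Q$ is the transition matrix of a nearest-neighbor random walk killed on leaving $\{1,\ldots,N-1\}$. Hence $R^{-1}=\sum_{n\ge0}Q^n$ is finite and has nonnegative entries.

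\begin{lemma}\label{skorohod}
For every continuous $\xi:\BR_+\to\BR^{N-1}$ with $\xi(0)\ge0$ there is a unique continuous pair $(Z,L)$ such that $Z=\xi+RL\ge0$ and each $L_k$ is nondecreasing, starts at $0$, and increases only when $Z_k=0$. On $[0,t]$, this pair is a function of the restriction of $\xi$ to $[0,t]$. If $(Z',L')$ corresponds to $\xi'$, then:

\textup{(i)} $|L-L'|_t\le R^{-1}|\xi-\xi'|_t$;

\textup{(ii)} $\xi\ll\xi'$ implies $Z\le Z'$ and $L'\ll L$.
\end{lemma}

So finite ranked systems exist and are unique. We write $Z^{(N)}[z]$ and $L^{(N)}[z]$ for the gaps and local times of the $N$-particle system with initial gaps $z_1,\ldots,z_{N-1}$. Further coordinates of $z$ are ignored, and all these systems use the same $B_k$.

\subsection{The gap process for finite systems}
Let $\ell^{(N)}=-R^{-1}\mu\in\BR^{N-1}$ and $\ul g=\inf_k g_k$. When $\ul g>-\infty$, define constants, which do not depend on $N$, by
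\[
c_0=0,\qquad q_k^-c_k=g_k-\ul g+q_k^+c_{k-1},\quad k\ge1.
\]
The bound in part (i) below is the key to the paper.

\begin{lemma}\label{equilibrium}
Suppose that the $N$-particle system has a stationary distribution $\pi^{(N)}$.

\textup{(i)} If $z\sim\pi^{(N)}$, then $\ME L^{(N)}[z](t)=t\ell^{(N)}$. For $k<N$ we have $\ell_k^{(N)}>0$, and if $\ul g>-\infty$, then $\ell_k^{(N)}\le c_k$.

\textup{(ii)} For every initial condition $z$, we have $Z^{(N)}[z](t)\Ra\pi^{(N)}$ as $t\to\infty$.
\end{lemma}

The next proposition collects three classical facts about finite systems. We need them for the examples and for Theorem~\ref{atlas}, but not for Theorem~\ref{main}.

\begin{prop}\label{classical}
Let $N<\infty$.

\textup{(i)} \textup{(\cite{HW,KPS}; \cite[Theorem 8]{PP} for $q_k^\pm=1/2$, $\si_k=1$.)} If $\ell^{(N)}_k>0$ for all $k<N$ and
\begin{equation}\label{skew}
(q_{k-1}^-+q_{k+1}^+)\si_k^2=q_k^-\si_{k+1}^2+q_k^+\si_{k-1}^2
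\end{equation}
for $1<k<N$, then $\bigotimes_{k<N}\Exp\bigl(2\ell_k^{(N)}/(\si_k^2+\si_{k+1}^2)\bigr)$ is stationary.

\textup{(ii)} \textup{(\cite{V}.)} For bounded Borel $b:\BR^N\to\BR^N$ and any initial condition, the equation $\md X=b(X)\,\md t+\md W$ has a pathwise unique strong solution.

\textup{(iii)} \textup{(\cite[Section 3]{BFK}, \cite[Lemma 1]{Hybrid}.)} If all $\si_k=1$, the order statistics of a solution of \eqref{named} with $N$ particles form a ranked system with $q_k^\pm=1/2$, for suitable Brownian motions $B_k$.
\end{prop}

\section{Existence and comparison for infinite systems}

We use the following notion from \cite{S}.

\begin{defn}
Given $Y_1(0)\le Y_2(0)\le\dots$, let $Y^{(N)}$ be the ranked system of $N$ particles started from $Y_1(0),\ldots,Y_N(0)$. An infinite ranked system $Y$ is the \emph{approximative version} if a.s.\ $Y_k^{(N)}\to Y_k$ locally uniformly as $N\to\infty$, for every $k$.
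\end{defn}

\begin{lemma}\label{compare}
Let $N<\infty$.

\textup{(i)} The map $z\mapsto L^{(N)}[z](t)$ is continuous. If $z\le z'$, then $Z^{(N)}[z]\le Z^{(N)}[z']$ and $L^{(N)}[z']\ll L^{(N)}[z]$.

\textup{(ii)} Every ranked system with more than $N$ particles, finite or infinite, and with initial gaps $z$, satisfies $Z_k\le Z_k^{(N)}[z]$ and $L_k^{(N)}[z]\ll L_k$ for $k<N$.

\textup{(iii)} Let $z\in\BR_+^\infty$, and suppose that $L_k(t):=\sup_{n>k}L_k^{(n)}[z](t)$ is a.s.\ finite for all $k$ and $t$. Then the approximative version with initial gaps $z$ exists, and the $L_k$ are its local times.
\end{lemma}

\section{The gap process: stationary distributions and weak convergence}

\begin{asmp}\label{A}
The set $\CN$ of those finite $N$ for which the $N$-particle system has a stationary distribution $\pi^{(N)}$ is infinite.
\end{asmp}

This is Assumption 1 of \cite{S}.

\begin{thm}\label{main}
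Let Assumption~\ref{A} hold.

\textup{(i)} As $N\to\infty$ in $\CN$, the finite-dimensional marginals of $\pi^{(N)}$ converge weakly to those of a probability measure $\pi$ on $\BR_+^\infty$.

\textup{(ii)} For every infinite ranked system, approximative or not, the family $(Z(t))_{t\ge0}$ is tight in $\BR_+^\infty$. Each weak limit point $\nu$ as $t\to\infty$ satisfies $\nu\preceq\pi$. In particular, so does each stationary distribution.

\smallskip\noindent
Suppose also that $\inf_k g_k>-\infty$.
\smallskip

\textup{(iii)} If $Z(0)\sim\pi$, then the approximative version exists and $Z(t)\sim\pi$ for all $t\ge0$. Moreover, $\ell_k:=\lim_{N\in\CN}\ell_k^{(N)}$ exists and lies in $(0,\infty)$.

\textup{(iv)} If $Z(0)\succeq\pi$, then the approximative version exists and $Z(t)\Ra\pi$ as $t\to\infty$.
\end{thm}

\begin{rmk}
Parts (i) and (iii) contain Theorem 4.4 of \cite{S}, part (ii) contains Theorem 4.6, and part (iv) contains Theorem 4.7. We do not reprove the results of \cite{S} on existence from arbitrary sparse configurations or on triple collisions for general coefficients. They are not needed here.
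\end{rmk}

\begin{exm}\label{product}
Suppose that $\inf_k g_k>-\infty$, that \eqref{skew} holds for all $k\ge2$, and that $\ell^{(N)}$ has positive components for infinitely many $N$. By Proposition~\ref{classical}(i) and Theorem~\ref{main},
\[
\pi=\bigotimes_{k\ge1}\Exp\Bigl(\frac{2\ell_k}{\si_k^2+\si_{k+1}^2}\Bigr)
\]
is stationary. No growth condition on the rates has to be checked. For $q_k^\pm=1/2$, the equation $R\ell^{(N)}=-\mu$ is solved by $\ell_k^{(N)}=2k(\ol g_k-\ol g_N)$, where $\ol g_k=(g_1+\dots+g_k)/k$. For the coefficients of Theorem~\ref{atlas} and $k, M<N$, this is $2(k\wedge M)-2kM/N>0$. Hence $\pi=\pi_M$.
\end{exm}

\section{Proofs}

\subsection{Proof of Lemma~\ref{skorohod}}
For a continuous real function $f$ with $f(0)\ge0$, put
\[
\La f(t)=\max_{s\le t}f(s)^-,\qquad\Gamma f=f+\La f,
\]
where $a^-=\max(-a,0)$. Apply these maps to vectors componentwise. By Skorohod's lemma \cite[Lemma 3.6.14]{KS}, $\La f$ is the only continuous nondecreasing function $l$ with $l(0)=0$ such that $f+l\ge0$ and $l$ increases only when $f+l=0$. So we are looking for the continuous solutions of
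\[
L=\La(\xi-QL),\qquad L(0)=0,
\]
and then $Z=\Gamma(\xi-QL)$.

Clearly $|\La f-\La f'|_t\le|f-f'|_t$. The iterates $L^0=0$, $L^{n+1}=\La(\xi-QL^n)$ therefore satisfy $|L^{n+1}-L^n|_t\le Q^n|\xi|_t$. They converge locally uniformly to a solution, which on $[0,t]$ uses only the values of $\xi$ on $[0,t]$. Any two solutions, with inputs $\xi$ and $\xi'$, satisfy $|L-L'|_t\le|\xi-\xi'|_t+Q|L-L'|_t$. Since $R^{-1}\ge0$, this gives (i) and uniqueness.

For (ii), the definitions give, for $s\le t$,
\begin{align*}
\Gamma f(t)&=\max\Bigl\{f(t),\ \max_{u\le t}\bigl(f(t)-f(u)\bigr)\Bigr\},\\
\La f(t)-\La f(s)&=\max_{s\le u\le t}\bigl(\Gamma f(s)+f(u)-f(s)\bigr)^-.
\end{align*}
Thus $f\ll f'$ implies first $\Gamma f\le\Gamma f'$ and then $\La f'\ll\La f$. If $\xi\ll\xi'$, induction gives $(L')^n\ll L^n$ for all $n$, and so $L'\ll L$. Then $\xi-QL\ll\xi'-QL'$, and applying $\Gamma$ gives $Z\le Z'$. \qed

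\subsection{Proof of Lemma~\ref{equilibrium}}
We omit the superscript $(N)$ on $Z$, $L$ and $\ell$.

(i) Let $z\sim\pi^{(N)}$. The constant input $z$ produces no local time, so $L(t)\le R^{-1}|\xi-z|_t$ by Lemma~\ref{skorohod}(i). Hence $L(t)$ and $Z(t)-Z(0)$ are integrable. By stationarity, $Z_k(t)\wedge n-Z_k(0)\wedge n$ has mean zero. Letting $n\to\infty$, dominated convergence gives
\[
0=\ME[Z(t)-Z(0)]=\mu t+R\,\ME L(t),
\]
that is, $\ME L(t)=t\ell$. By \eqref{Z} we have $L_k(1)\ge-\xi_k(1)$, and the right side is positive with positive probability. So $\ell_k>0$.

Since no gap changes in the mean, all particles have the same mean velocity $v=\ME[Y_k(1)-Y_k(0)]$. By \eqref{Y},
\begin{equation}\label{balance}
v=g_k+q_k^+\ell_{k-1}-q_k^-\ell_k,\qquad 1\le k\le N,
\end{equation}
where $\ell_0=\ell_N=0$. Taking $k=N$ gives $v\ge g_N\ge\ul g$. Therefore $q_k^-\ell_k\le g_k-\ul g+q_k^+\ell_{k-1}$, and $\ell_k\le c_k$ by induction on $k$.

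(ii) Let $z$ be arbitrary. By Lemma~\ref{skorohod}, $L[0]-L[z]$ is nondecreasing and bounded by $R^{-1}z$. Hence
\[
D:=Z[z]-Z[0]=z-R\bigl(L[0]-L[z]\bigr)\ge0
\]
has a limit as $t\to\infty$. On the other hand, a.s.
\[
L[z](t)=R^{-1}\bigl(Z[z](t)-\xi(t)\bigr)\ge-R^{-1}\xi(t)=t\ell+o(t),
\]
so every $L_k[z]$ is unbounded. Thus $Z_k[z]$ vanishes at arbitrarily large times, and so does $D_k$. It follows that $D(t)\to0$ a.s. Taking $z\sim\pi^{(N)}$ shows that $Z[0](t)\Ra\pi^{(N)}$, and the claim for arbitrary $z$ follows. \qed

\subsection{Proof of Lemma~\ref{compare}}
Part (i) is Lemma~\ref{skorohod} for two inputs that differ by a constant.

(ii) By \eqref{Z}, the first $N-1$ gaps and local times of the larger system solve the problem of Lemma~\ref{skorohod}, with $\xi_{N-1}$ replaced by $\xi_{N-1}-q_N^-L_N\ll\xi_{N-1}$. Apply Lemma~\ref{skorohod}(ii).

(iii) By (ii), $L_k^{(n)}[z]\uparrow L_k$ and $L_k^{(n)}[z]\ll L_k$. The difference $L_k-L_k^{(n)}[z]$ is thus largest at the right end of any interval, so the convergence is locally uniform. Then $Y_k^{(n)}$ converges locally uniformly too. Continuity, adaptedness, monotonicity of $L_k$, the order of the particles and \eqref{Y} all pass to the limit. If $Z_k>0$ on an interval, then $Z_k^{(n)}[z]\ge Z_k>0$ there. So every $L_k^{(n)}[z]$ is constant on that interval, and so is $L_k$. \qed

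\subsection{Proof of Theorem~\ref{main}}
Set $Z_k^{(N)}=\infty$ for $k\ge N$, so that all gap vectors lie in the compact metrizable space $E=[0,\infty]^\infty$. The order $\preceq$ on $E$ is preserved under weak limits: take a limit point of the couplings. It is antisymmetric, because the masses of orthants determine a law.

\medskip
(i) Choose $t_n\to\infty$ along which the $E^{\CN}$-valued random element $(Z^{(N)}[0](t_n))_{N\in\CN}$ converges in law, to $(z^{(N)})_{N\in\CN}$, say. By Lemma~\ref{equilibrium}(ii), $z^{(N)}\sim\pi^{(N)}$. By Lemma~\ref{compare}(ii), $z^{(N)}$ is a.s.\ nonincreasing in $N$. Hence $z^{(N)}\downarrow z\in\BR_+^\infty$. Let $\pi$ be the law of $z$.

\medskip
(ii) For $N\in\CN$, Lemma~\ref{compare}(ii) gives $Z(t)\le Z^{(N)}[Z(0)](t)$. The first $N-1$ coordinates of the right side are continuous in $t$ and converge in law to $\pi^{(N)}$. So each family $(Z_k(t))_{t\ge0}$ is tight, and each limit point satisfies $\nu\preceq\pi^{(N)}$. Let $N\to\infty$.

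\medskip
(iii) Take the variables $z^{(N)}\downarrow z$ from (i) to be $\CF_0$-measurable, and let $L_k=\sup_{n>k}L_k^{(n)}[z]$. For $k<n\le N$ with $N\in\CN$, Lemma~\ref{compare}(i), (ii) gives
\[
L_k^{(n)}[z^{(N)}]\ \le\ L_k^{(N)}[z^{(N)}]\ \le\ L_k^{(N)}[z]\ \le\ L_k.
\]
As $N\to\infty$, the left side tends to $L_k^{(n)}[z]$ by continuity. Letting $n\to\infty$ afterwards, we get
\begin{equation}\label{limit}
\lim_{N\in\CN}L_k^{(N)}[z^{(N)}](t)=L_k(t).
\end{equation}
By Fatou's lemma and Lemma~\ref{equilibrium}(i), $\ME L_k(t)\le c_kt<\infty$. So the approximative version exists, by Lemma~\ref{compare}(iii). By \eqref{Z} and \eqref{limit}, $Z_k^{(N)}[z^{(N)}](t)\to Z_k(t)$ a.s.\ for every $k$. Since $Z^{(N)}[z^{(N)}](t)\sim\pi^{(N)}$, we conclude that $Z(t)\sim\pi$. Finally, dominated convergence in \eqref{limit} gives $\ell_k^{(N)}\to\ME L_k(1)\ge\sup_{N\in\CN,\,N>k}\ell_k^{(N)}>0$.

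\medskip
(iv) Both claims depend only on the law of $Z(0)$. We may therefore assume that $Z(0)\ge z$ for an $\CF_0$-measurable $z\sim\pi$. Let $\ol Z$ be the stationary gap process from (iii) started at $z$. By Lemma~\ref{compare}(i),
\[
L^{(N)}[Z(0)]\le L^{(N)}[z]\quad\text{and}\quad Z^{(N)}[Z(0)]\ge Z^{(N)}[z].
\]
By the first inequality, the approximative version exists. By the second, $Z(t)\ge\ol Z(t)\sim\pi$. Together with (ii), this shows that every limit point $\nu$ of the tight family $(Z(t))$ satisfies $\pi\preceq\nu\preceq\pi$. Hence $Z(t)\Ra\pi$. \qed

\subsection{Proof of Theorem~\ref{atlas}}
We reduce to finitely many particles by stopping, in the spirit of \cite{IKS}.

\medskip
{\bf Step 1.} \emph{Existence and uniqueness.} Let $F_i=x_i+W_i$. When $x_i>0$, the conditional probability given $x$ that $\min_{[0,T]}F_i\le x_i/2$ is at most $e^{-x_i^2/(8T)}$. By \eqref{sparse} and the Borel--Cantelli lemma, a.s.\ $\min_{[0,T]}F_i\to\infty$ as $i\to\infty$, for every $T$. So the stopping times
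\[
\tau_N=\inf\Bigl\{t\ge0:\ \min_{i>N}F_i(t)\le t+\max_{i\le M}F_i(t)\Bigr\},\qquad N>M,
\]
increase to infinity.

Define $X^{(N)}$ as follows. Its first $N$ coordinates are the strong solution of \eqref{named} with $N$ particles, given by Proposition~\ref{classical}(ii), and $X_i^{(N)}=F_i$ for $i>N$. All drifts lie in $[0,1]$. Hence every $X^{(N')}$, and every solution of the infinite system, satisfies
\[
F_i(t)\le X_i(t)\le F_i(t)+t.
\]
For any such process, before time $\tau_N$ all particles with names $i>N$ are strictly above the particles with names $1,\ldots,M$. The $M$ lowest particles then have names at most $N$. Thus, up to time $\tau_N$, the equations for $X^{(N)}$, the equations for $X^{(N')}$ with $N'>N$, and the infinite system \eqref{named} are the same.

Pathwise uniqueness in Proposition~\ref{classical}(ii) also holds up to a stopping time, since a solution can be continued past that time by solving the equation afresh. So $X^{(N')}=X^{(N)}$ up to time $\tau_N$, and any solution of the infinite system also equals $X^{(N)}$ up to time $\tau_N$. Setting $X=X^{(N)}$ on $[0,\tau_N)$ defines the unique strong solution. It can be ranked at all times, because $X_i(t)\ge F_i(t)\to\infty$.

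\medskip
{\bf Step 2.} \emph{Collisions.} Suppose that two gaps vanish at a time $t>0$. Then $X_a(t)=X_b(t)$ and $X_c(t)=X_d(t)$ for two different pairs of names $\{a,b\}$ and $\{c,d\}$. For large $N$, the same holds for $X^{(N)}$. By Girsanov's theorem, on bounded time intervals the law of $(X_i^{(N)})_{i\le N}$ is absolutely continuous with respect to that of $(F_i)_{i\le N}$. But $(F_a-F_b,F_c-F_d)$ is a nondegenerate planar Brownian motion, which a.s.\ avoids the origin at positive times. A countable union over $a,b,c,d,N$ shows that the event has probability zero.

\medskip
{\bf Step 3.} \emph{The gap process.} Let $x$ be nondecreasing, with gaps $z\succeq\pi_M$. Note that \eqref{sparse} is automatic for such $x$, since $\liminf_i x_i/i\ge1/(2M)$ by the law of large numbers. Fix $t$ and $k$. By Step 1, for all large $N$ the first $k$ gaps of $X(t)$ coincide with those of $(X_i^{(N)}(t))_{i\le N}$. By Proposition~\ref{classical}(iii), the latter have the law of the first $k$ coordinates of $Z^{(N)}[z](t)$, with $q_k^\pm=1/2$. So at each time $t$ the gaps of $X$ have the same law as the gaps of the approximative version. Example~\ref{product} and Theorem~\ref{main}(iii), (iv) finish the proof. \qed

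\end{document}
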